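# Divisibility of power LCM matrices by power GCD matrices on arbitrary finite sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao, Wang and Fu determined the gcd-closed sets $S$ for which the power GCD matrix $(S^e)$ divides the power LCM matrix $[S^e]$. We remove the closure hypothesis. For an arbitrary finite set, divisibility holds either for all $e$ or for only finitely many $e$. We give a combinatorial criterion that decides which case occurs, and an explicit quotient. We also characterize all finite sets with $(S^a)\mid[S^b]$ whenever $a\mid b$. This extends a recent theorem of Zhu and gives its converse. On gcd-closed sets we extend the Zhao–Wang–Fu theorem to multiplicative functions that increase along prime powers.

## 1. Introduction

Let $S$ be a finite nonempty set of positive integers and put $N=\operatorname{lcm}S$. We write $(x,y)$ and $[x,y]$ for the gcd and lcm. For an integer $e\ge1$, let
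$$(S^e)=\big((x,y)^e\big)_{x,y\in S},\qquad [S^e]=\big([x,y]^e\big)_{x,y\in S}.$$
For an arithmetic function $f$, the matrices $(f(S))$ and $(f[S])$ have entries $f((x,y))$ and $f([x,y])$. For symmetric matrices, $A\mid B$ means that $B=AM$ for an integer matrix $M$.

Let $G_S(x)$ be the set of proper divisors of $x$ in $S$ that are maximal under divisibility. The set $S$ satisfies *condition $\mathcal C$* (also called $\mathcal G$) if $[u,v]=x$ and $(u,v)\in G_S(u)\cap G_S(v)$ for all $x\in S$ and all distinct $u,v\in G_S(x)$.

### Previous results

Bourque and Ligh [1] proved that $(S)\mid[S]$ for factor-closed sets. Hong [6] asked which gcd-closed sets have this property. The best known results are the following.

* **Zhao, Wang and Fu** [12], completing [5, 10]: for gcd-closed $S$, we have $(S^e)\mid[S^e]$ if and only if $S$ satisfies $\mathcal C$. They ask for the analogue for multiplicative functions [12, Problem 4.1].
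* **Zhu** [13, 14], proving a conjecture of Hong [9]: if $S$ is gcd-closed and satisfies $\mathcal C$, and $a\mid b$, then $(S^a)\mid[S^b]$ and $[S^a]\mid[S^b]$. Zhu also proves $(S^a)\mid(S^b)$, which we do not consider.

For sets that are not gcd-closed, we know of results only for special families, such as multiple-closed sets [7] and certain lcm-closed sets [11].

### New results

The *median* $\langle x,y,z\rangle$ is the integer whose exponent at each prime is the median of the exponents of $x,y,z$. For a positive integer $y$ and $\emptyset\ne T\subseteq S$, put
$$y_T=\langle \gcd T,\;y,\;\operatorname{lcm}T\rangle,\qquad 
\varepsilon(u,y)=\sum_{\emptyset\neq T\subseteq S,\ y_T=u}(-1)^{|T|-1}.$$

**Definition.** $S$ is *balanced at $y$* if $\varepsilon(u,y)=0$ for every $u\notin S$.

Let $S^*=\{N/x:x\in S\}$, and let $\widehat S$ be the closure of $S$ under gcd and lcm.

**Theorem 1.** *For every finite set $S$, the following are equivalent.*

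* (a) *$(S^e)\mid[S^e]$ for every $e$.*
* (b) *$(S^e)\mid[S^e]$ for infinitely many $e$.*
* (c) *For some $e$, both $(S^e)\mid[S^e]$ and $((S^*)^e)\mid[(S^*)^e]$.*
* (d) *$S$ is balanced at every $y\in S$.*

*In that case the $(z,y)$-entry of $(S^e)^{-1}[S^e]$ is $\varepsilon(z,y)\,\big(y/(y,z)\big)^e$.*

**Theorem 2.** *For every finite set $S$, the following are equivalent.*

* (a) *$(S^a)\mid[S^b]$ whenever $a\mid b$.*
* (b) *For each $k\ge1$ there are infinitely many $a$ with $(S^a)\mid[S^{ka}]$.*
* (c) *$S$ is balanced at every $y\in\widehat S$.*

*These conditions imply that $[S^a]\mid[S^b]$ whenever $a\mid b$.*

**Theorem 3.** *Let $S$ be gcd-closed.*

* (i) *Let $f$ be an integer-valued multiplicative function with $f(p^k)>f(p^{k-1})$ for every prime power $p^k\mid N$, $k\geq 1$. Then $(f(S))\mid(f[S])$ if and only if $S$ satisfies $\mathcal C$ and $f((x,y))\mid f(y)$ for all $x,y\in S$ such that $(x,y)$ divides every element of $G_S(x)$.*
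* (ii) *Condition $\mathcal C$, balance at every $y\in S$, and balance at every $y\in\widehat S$ are equivalent.*

The case $f(n)=n^e$ of (i) is the Zhao–Wang–Fu theorem, which our proof does not use. Part (i) answers their Problem 4.1 for the stated class of functions, which includes all divisor functions $\sigma_k$, $k\ge0$. By (ii), Theorem 2 contains Zhu's two theorems on LCM matrices. It also shows that $\mathcal C$ is necessary for a gcd-closed set to satisfy $(S^a)\mid[S^b]$ for all $a\mid b$.

For gcd-closed sets, one exponent decides all the others. This fails in general, so "infinitely many" in Theorem 1(b) cannot be replaced by "one", and $S^*$ cannot be dropped from (c).

**Proposition 4.** *There is a set $S$ with $25$ elements such that $(S)\mid[S]$, but $(S^e)\mid[S^e]$ for only finitely many $e$.*

We do not classify these sporadic pairs $(S,e)$. The only deep result we use is a theorem of Corvaja and Zannier, stated in Section 3. It gives no effective bound on the sporadic exponents.

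## 2. An integrality lemma

Fix a positive integer $y$. For a positive integer $u$, put
$$u^+=\frac{u}{(u,y)},\qquad u^-=\frac{y}{(u,y)},\qquad I_u=\{\text{ordered pairs }(c;d):\ c\mid u^+,\ d\mid u^-\}.$$
Comparing exponents one prime at a time gives
$$\bigcap_{x\in T}I_x=I_{y_T},\qquad (x^+,z^+)(x^-,z^-)=\frac{y\,(x,z)}{(x,y)(z,y)}.\tag{1}$$
The largest element of $I_u$ under componentwise divisibility is $(u^+;u^-)$, and it determines $u=yu^+/u^-$. Hence the indicator functions $\mathbf 1_{I_u}$ are linearly independent. For $U=\bigcup_{x\in S}I_x$, inclusion–exclusion gives
$$\mathbf 1_U=\sum_u\varepsilon(u,y)\mathbf 1_{I_u}.\tag{2}$$

Give the pair $(c;d)$ the mass $J_e(c)J_e(d)>0$, where $J_e$ is Jordan's totient, and call this measure $\nu$. Since $\sum_{c\mid n}J_e(c)=n^e$, (1) gives
$$\nu(I_x\cap I_z)=\left(\frac{y\,(x,z)}{(x,y)(z,y)}\right)^e,\qquad \nu(I_x)=\left(\frac{[x,y]}{(x,y)}\right)^e.\tag{3}$$
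For $y=1$ this is the familiar representation of $(S^e)$ as a Gram matrix of independent vectors. In particular, $(S^e)$ is nonsingular.

**Lemma 5.** *Let $y,e\ge1$, and define rational numbers $m_z$, $z\in S$, by*
$$\sum_{z\in S}(x,z)^e\left(\frac{y}{(y,z)}\right)^e m_z=[x,y]^e\qquad(x\in S).\tag{4}$$
*All the $m_z$ are integers if and only if $S$ is balanced at $y$. In that case $m_z=\varepsilon(z,y)$.*

*Proof.* Put $h=\sum_{z\in S}m_z\mathbf 1_{I_z}$. After division by $(x,y)^e$, (3) turns (4) into
$$\int_{I_x}(h-1)\,d\nu=0\qquad(x\in S).\tag{5}$$
If $S$ is balanced at $y$, the choice $m_z=\varepsilon(z,y)$ gives $h=\mathbf 1_U$ by (2). This satisfies (5), so it is the unique solution.

Conversely, suppose the $m_z$ are integers. Multiplying (5) by $m_x$ and summing over $x$ gives
$$\int h(h-1)\,d\nu=0.$$
Since $h$ is integer-valued, $h(h-1)\ge0$ everywhere. Thus $h$ takes only the values $0$ and $1$. Now (5) forces $h=1$ on each $I_x$, so $h=\mathbf 1_U$. By (2) and linear independence, $\varepsilon(u,y)=0$ for $u\notin S$. ∎

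The use of $h(h-1)\ge0$ is borrowed from the standard proof that $\ell_1$-metrics satisfy the hypermetric inequalities; see [4].

**Proof of Theorem 1, except (b)⇒(d).** Lemma 5 gives (d)⇒(a) and the formula for the quotient. The implication (a)⇒(b) is trivial.

For (c)⇔(d), fix $e$. Write the $(z,y)$-entry of $M_e=(S^e)^{-1}[S^e]$ as $m_{zy}(y/(y,z))^e$. We have
$$(N/x,N/z)=\frac{N(x,z)}{xz},\qquad [N/x,N/z]=\frac{N[x,z]}{xz}.$$
So the corresponding quotient for $S^*$ is $\Delta M_e\Delta^{-1}$, where $\Delta=\operatorname{diag}(x^e)$. Its entries are $m_{zy}(z/(y,z))^e$. The integers $y/(y,z)$ and $z/(y,z)$ are coprime. Therefore both quotients are integral exactly when all the $m_{zy}$ are integers. By Lemma 5, this is (d). ∎

## 3. Infinitely many exponents

Call a function $e\mapsto\sum_i c_ia_i^e$ a *power sum* if the sum is finite, the $c_i$ are rational, and the $a_i$ are positive integers.

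**Theorem (Corvaja–Zannier [3]).** *If $F$ and $H\neq0$ are power sums and $F(e)/H(e)\in\mathbb Z$ for infinitely many positive integers $e$, then $F$ is the product of $H$ and a power sum.*

Introduce a variable $t_p$ for each prime $p\mid N$. Put $R=\mathbb Q[t^{\pm1}]$, the ring of Laurent polynomials in these variables. **When working over $R$ or its fraction field, we identify a divisor $u$ of $N$ with the monomial $\prod_p t_p^{v_p(u)}$.** Gcds, lcms and medians keep their meanings. Define matrices and vectors over $R$, indexed by $S$, by
$$G=\big((x,z)\big),\qquad L=\big([x,z]\big),\qquad D=\operatorname{diag}(x),\qquad \ell_y=\big([x,y]\big)_{x\in S}\quad(y\mid N).$$
The substitution $t_p=p^e$ turns $G$ and $L$ into $(S^e)$ and $[S^e]$.

This substitution identifies the ring of all power sums with the polynomial ring over $\mathbb Q$ in one variable for each prime. The theorem of Corvaja and Zannier therefore gives:

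> **(CZ)** A rational function in $\mathbb Q(t)$ that takes integer values at $t_p=p^e$ for infinitely many $e$ lies in $\mathbb Q[t]$.

Let $\mathcal O_0$ be the local ring of fractions $F/H$ with $F,H\in\mathbb Q[t]$ and $H(0)\ne0$. Define $\mathcal O_\infty$ in the same way, using the variables $t_p^{-1}$. Then
$$R\cap\mathcal O_0=\mathbb Q[t],\qquad R\cap\mathcal O_\infty=\mathbb Q[t^{-1}].$$
The matrix $K=D^{-1}L$ has entries $z/(x,z)$. Its constant term is the incidence matrix of the relation $z\mid x$, which is unitriangular. Hence $K$ is invertible over $\mathcal O_0$.

**Lemma 6.** *Suppose that $G^{-1}L$ has entries in $\mathbb Q[t]$. If $y\mid N$ and $G^{-1}\ell_y\in R^S$, then $S$ is balanced at $y$.*

*Proof.* Put $m_z=(G^{-1}\ell_y)_z\cdot(y,z)/y\in R$. We show that each $m_z$ is an integer constant. By (1),
$$\rho(x,z):=\frac{x\,(y,z)}{(x,z)(x,y)}=\frac{x^+x^-}{(x^+,z^+)(x^-,z^-)}$$
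is a monomial with nonnegative exponents. It equals $1$ exactly when $I_x\subseteq I_z$.

The defining equations of the $m_z$ can be written as
$$\sum_{z\in S}\rho(x,z)^{-1}m_z=1\qquad(x\in S).$$
The coefficient matrix has entries in $\mathbb Q[t^{-1}]$. Its constant term is the incidence matrix of a partial order, so it is invertible over $\mathbb Z$. Hence $m_z\in R\cap\mathcal O_\infty=\mathbb Q[t^{-1}]$, and the constant term of $m_z$ is an integer.

Next write $G^{-1}=(\gamma_{zx})$. The matrix $G^{-1}D=(G^{-1}L)K^{-1}$ has entries in $\mathcal O_0$, so $\gamma_{zx}\,x\in\mathcal O_0$. Since $G^{-1}$ is symmetric, $\gamma_{zx}\,z\in\mathcal O_0$ as well. The ring $\mathcal O_0$ has unique factorization, so $\gamma_{zx}\cdot(x,z)\in\mathcal O_0$. Consequently
$$m_z=\sum_{x\in S}\gamma_{zx}\cdot(x,z)\,\rho(x,z)\in R\cap\mathcal O_0=\mathbb Q[t].$$

Thus $m_z$ is constant, and hence an integer. Substitute $t_p=p$ and apply Lemma 5. ∎

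**Proof of Theorem 1, (b)⇒(d).** By (CZ), $G^{-1}L$ has entries in $\mathbb Q[t]$. Apply Lemma 6 to each $y\in S$. ∎

## 4. Proof of Theorem 2

The implication (a)⇒(b) is trivial.

### (c) implies (a) and $[S^a]\mid[S^b]$

We first work with integers. For $v\in\widehat S$, let $vs_1,\dots,vs_r$ be the minimal proper multiples of $v$ in $\widehat S$. The $s_i$ are pairwise coprime because $\widehat S$ is gcd-closed. Define $\beta_k$ on $\widehat S$ by
$$x^k=\sum_{v\in\widehat S,\ x\mid v}\beta_k(v)\qquad(x\in\widehat S).$$
Since $\widehat S$ is lcm-closed, inclusion–exclusion gives $\beta_k(v)=v^k\prod_i(1-s_i^k)$. Moreover
$$[\widehat S^{\,k}]=Z\operatorname{diag}(\beta_k)Z^{\mathsf T},$$
where $Z$ is the unimodular incidence matrix of the relation $x\mid v$.

If $a\mid b$, then $\beta_a(v)\mid\beta_b(v)$, and so $[\widehat S^{\,a}]\mid[\widehat S^{\,b}]$. Restricting to the rows in $S$, we see that every column of $[S^b]$ is an integer combination of the vectors
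$$\big([x,w]^a\big)_{x\in S},\qquad w\in\widehat S.\tag{6}$$
By (c) and Lemma 5, each vector (6) is an integer combination of the columns of $(S^a)$. This proves (a).

To prove $[S^a]\mid[S^b]$, it now suffices to show that $L^{-1}\ell_w\in\mathbb Z[t]^S$ for $w\in\widehat S$. Lemma 5 holds for every $e$, so over $R$ we have
$$(G^{-1}\ell_w)_z=\varepsilon(z,w)\,w/(w,z)\in\mathbb Z[t].$$
In particular, $M=G^{-1}L$ has entries in $\mathbb Z[t]$.

Let a bar denote the substitution $t_p\mapsto t_p^{-1}$. Then $\bar G=D^{-1}LD^{-1}$ and $\bar L=D^{-1}GD^{-1}$, so $M^{-1}=D^{-1}\bar MD$. Hence $L^{-1}\ell_w=M^{-1}G^{-1}\ell_w$ has entries in $\mathbb Z[t^{\pm1}]$. It also equals $K^{-1}(D^{-1}\ell_w)$, which has entries in $\mathcal O_0$. Its entries therefore lie in $\mathbb Z[t]$.

### (b) implies (c)

Regard $R^S$ as a ring of functions on $S$ under pointwise operations. Let $\Lambda=GR^S$ be the span of the columns $g_z:x\mapsto(x,z)$. By (CZ), $G^{-1}\ell_y^k\in\mathbb Q[t]^S$ for all $y\in S$ and $k\ge1$. By Lemma 6, it suffices to prove that $\ell_w\in\Lambda$ for every $w\in\widehat S$.

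**Step 1: a stability property.** For $y\in S$, the function $\ell_y$ is a root of $\prod_{x\in S}(X-[x,y])$, whose constant term is a unit of $R$. By downward induction, $\ell_y^k\in\Lambda$ for all $k\in\mathbb Z$. Let $\delta$ be the function $x\mapsto x^{-1}$. Then $\delta g_z=z\ell_z^{-1}\in\Lambda$, so $\delta\Lambda\subseteq\Lambda$.

**Step 2: localization.** The ring $R$ has unique factorization. It therefore suffices to fix a prime element $\pi$ dividing $\det G$, put $A=R_{(\pi)}$, and prove that $\ell_w\in\Lambda_\pi:=GA^S$. Write $\equiv$ for congruence modulo $\pi$.

We claim that *congruent divisors of $N$ are comparable under divisibility*. The determinant $\det(D^{-1}G)$ is a polynomial in the $t_p^{-1}$ with constant term $1$. So we may take $\pi$ to be a nonconstant polynomial in the $t_p^{-1}$ with nonzero constant term.

If $u$ and $v$ are incomparable, then $(u-v)/[u,v]$ is a difference of two nonconstant monomials in disjoint sets of these variables. It is homogeneous for suitable positive weights, and hence so are its factors. No nonconstant factor can then have a nonzero constant term. Thus $u\not\equiv v$, which proves the claim.

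**Step 3: reduction to one congruence class.** For any $\phi\in A^S$, the indicator of each fibre of $\phi\bmod\pi$ lies in $A[\phi]$. Indeed, the polynomials $\prod_{x\in F}(X-\phi(x))$ attached to different fibres $F$ are comaximal in $A[X]$, and the Chinese remainder theorem applies.

Take $\phi=\delta$. By Step 1, $\Lambda_\pi$ is stable under multiplication by the indicator of each congruence class $B$ of $S$. It therefore suffices to show that $\ell_w|_B$ lies in the module $\Lambda_B$ of restrictions to $B$ of elements of $\Lambda_\pi$.

By Step 2, $B$ is a chain $x_0\mid x_1\mid\dots\mid x_r$. Let $\theta_i$ be the indicator of $\{x_i,\dots,x_r\}$. On $B$ we have
$$g_{x_0}=x_0\theta_0,\qquad g_{x_i}-g_{x_{i-1}}=(x_i-x_{i-1})\theta_i.$$
The element $x_i/x_{i-1}-1$ is squarefree in $R$, because one of its partial derivatives is a unit. Hence $\theta_0\in\Lambda_B$, and $\pi\theta_i\in\Lambda_B$ for $i\ge1$. Now
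$$\ell_w|_B=[x_0,w]\,\theta_0+\sum_{i=1}^r\big([x_i,w]-[x_{i-1},w]\big)\theta_i.$$
So it remains to prove that $\theta_i\in\Lambda_B$ whenever $[x_{i-1},w]\not\equiv[x_i,w]$.

**Step 4: replacing $w$ by an element of $S$.** Fix such an $i$. For $u\mid v$ we have $[v,y]/[u,y]=v/\langle u,y,v\rangle$. Thus
$$[u,y]\equiv[v,y]\iff\langle u,y,v\rangle\equiv v.\tag{7}$$
The map $\kappa(y)=\langle x_{i-1},y,x_i\rangle$ preserves gcds and lcms. By Step 2, the divisors of $N$ congruent to $x_i$ form a chain. So the set of $y\mid N$ with $\kappa(y)\equiv x_i$ is closed under gcd and lcm. By (7), this set omits $w\in\widehat S$. It therefore omits some $y\in S$.

Suppose that $[x_j,y]\equiv[x_k,y]$ for some $j<i\le k$. By (7), $v=\langle x_j,y,x_k\rangle$ is congruent to the elements of $B$, and hence comparable with them. Then
$$\kappa(y)=\kappa(v)\in\{x_{i-1},v,x_i\}.$$
This gives $\kappa(y)\equiv x_i$, a contradiction.

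It follows that $\theta_i$ is the restriction to $B$ of a sum of indicators of fibres of $\ell_y\bmod\pi$. These indicators lie in $A[\ell_y]$, which is contained in $\Lambda_\pi$ by Step 1. So $\theta_i\in\Lambda_B$. ∎

## 5. Gcd-closed sets

In this section $S$ is gcd-closed, and we work with integers again. Let $Q(n)$ be the set of prime powers greater than $1$ that divide $n$. For a given $x\in S$ and $u\in G_S(x)$, put $C_u=Q(x)\setminus Q(u)$. These sets are nonempty, and none contains another. For $y\mid x$,
$$y\mid u\iff Q(y)\cap C_u=\emptyset,\qquad [y,u]=x\iff C_u\subseteq Q(y).$$

**Lemma 7.** *Condition $\mathcal C$ is equivalent to each of the following.*

* (C1) *If $y\mid x$ in $S$ and $u\in G_S(x)$, then $y\mid u$ or $[y,u]=x$.*
* (C2) *If $y\mid x$ in $S$, then either $y\mid u$ for all $u\in G_S(x)$, or $[y,u]=x$ for some $u\in G_S(x)$.*

*Proof.* *$\mathcal C$ implies (C1).* This is essentially in [10]. We use induction on $x$, and may assume that $y\ne x$ and $y\nmid u$. Choose $v\in G_S(x)$ with $y\mid v$. Then $v\neq u$, $(u,v)\in G_S(v)$ and $y\nmid(u,v)$. By induction $[y,(u,v)]=v$, so $[y,u]=[v,u]=x$.

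*(C1) implies $\mathcal C$.* Let $u,v\in G_S(x)$ be distinct. Taking $y=v$ gives $[u,v]=x$. Suppose that $y\in S$, $(u,v)\mid y\mid v$ and $y\ne(u,v)$. Then $[y,u]=x=[v,u]$ and $(y,u)=(v,u)$, so $y=v$. Thus $(u,v)\in G_S(v)$, and likewise $(u,v)\in G_S(u)$.

Clearly (C1) implies (C2).

*(C2) implies (C1).* Fix $x$. For $c\in\bigcup_uC_u$, let $\sigma(c)=\{u\in G_S(x):c\in C_u\}$. Suppose that $y\in S$ and $c\mid y\mid x$. The gcd of $y$ and all elements of $G_S(x)\setminus\sigma(c)$ lies in $S$ and is divisible by $c$. Applying (C2) to this gcd gives some $v\in G_S(x)$ such that
$$C_v\subseteq Q(y),\qquad \sigma(c')\subseteq\sigma(c)\ \text{ for all }c'\in C_v.\tag{8}$$
In particular, $v\in\sigma(c)$.

Suppose some $\sigma(c)$ has at least two elements, and choose such a set of least size. Take $v$ as in (8) with $y=x$. Choose $u\in\sigma(c)\setminus\{v\}$ and $c'\in C_v\setminus C_u$. Then $\sigma(c')\subsetneq\sigma(c)$, so $\sigma(c')=\{v\}$. Since $c\in C_v$, applying (8) to $c'$ gives $\sigma(c)\subseteq\{v\}$, a contradiction.

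Hence every $\sigma(c)$ is a singleton. Now (8) says that if $Q(y)$ meets $C_u$, then it contains $C_u$. This is (C1). ∎

**Proof of Theorem 3(i).** We use the standard factorization of [2, 8]. For a function $\phi$ on $S$, put
$$\partial_x\phi=\sum_{J\subseteq G_S(x)}(-1)^{|J|}\phi\big(\gcd(J\cup\{x\})\big).$$
Let $E_{ux}=1$ if $x\mid u$, and $E_{ux}=0$ otherwise. The matrix $E$ is unimodular, and inclusion–exclusion gives $(E^{-1}\phi)_x=\partial_x\phi$. Hence $(f(S))=E\operatorname{diag}(\partial_xf)E^{\mathsf T}$.

We will see below that $\partial_xf>0$. For $y\mid N$, put $\phi_y(u)=f([u,y])$ and $g(x,y)=\partial_x\phi_y/\partial_xf$. Then
$$(f(S))^{-1}\phi_y=(E^{-1})^{\mathsf T}\big(g(x,y)\big)_{x\in S}.\tag{9}$$
So $(f(S))\mid(f[S])$ exactly when $g(x,y)\in\mathbb Z$ for all $x,y\in S$. The identity $f([u,y])f((u,y))=f(u)f(y)$, applied for $u\mid x$, gives
$$g(x,y)=\frac{f(y)}{f((x,y))}\;g\big(x,(x,y)\big).\tag{10}$$

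As in [12], nonintegrality will come from $0<g<1$. We obtain this by interpreting $g$ as a probability. Let $y\mid x$. Form a random set $W\subseteq Q(x)$ by omitting each $p^k$ independently with probability $f(p^{k-1})/f(p^k)\in(0,1)$. Every subset has positive probability, and $\Pr(W\subseteq Q(u))=f(u)/f(x)$ for $u\mid x$. Inclusion–exclusion gives
$$\frac{\partial_xf}{f(x)}=\Pr(W\text{ meets every }C_u)>0,\qquad
\frac{\partial_x\phi_y}{f(x)}=\Pr(W\setminus Q(y)\text{ meets every }C_u).$$
Thus $0\le g(x,y)\le1$, and the two extreme cases are as follows.

* $g(x,y)=0$ exactly when $Q(y)$ contains some $C_u$.
* $g(x,y)=1$ exactly when $Q(y)$ misses every $C_u$. Indeed, if $c\in Q(y)\cap C_u$, then $W=Q(u)\cup\{c\}$ meets every $C_v$, while $W\setminus Q(y)$ misses $C_u$.

So the integrality of all $g(x,y)$ with $y\mid x$ in $S$ is equivalent to (C2), and hence to $\mathcal C$. Under $\mathcal C$, (10) gives, for all $x,y\in S$,
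$$g(x,y)=\begin{cases}f(y)/f((x,y))&\text{if $(x,y)$ divides every element of }G_S(x),\\0&\text{otherwise.}\end{cases}\tag{11}$$
This proves (i). ∎

**Proof of Theorem 3(ii).** Balance on $\widehat S$ implies balance on $S$. Balance on $S$ implies $(S)\mid[S]$ by Lemma 5, and hence implies $\mathcal C$ by (i).

Now assume $\mathcal C$. For $u\in G_S(x)$, consider the set of $y\mid N$ with $[u,(x,y)]\in\{u,x\}$. It is closed under gcd and lcm, and it contains $S$ by (C1). So it contains $\widehat S$, and therefore (11) holds for every $y\in\widehat S$.

Take $f(n)=n$. The $z$-entry of (9) is $\sum_x(E^{-1})_{xz}\,g(x,y)$. In a nonzero term, $z=\gcd(J\cup\{x\})$ for some $J\subseteq G_S(x)$, and (11) gives $(x,y)\mid z\mid x$. Hence $(x,y)=(z,y)$ and $g(x,y)=y/(y,z)$. The $z$-entry is thus an integer multiple of $y/(y,z)$. By Lemma 5, $S$ is balanced at $y$. ∎

## 6. Examples and sharpness

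1. **Median-closed sets.** If $S$ is closed under medians and $y\in S$, then every $y_T$ is an iterated median of elements of $S$, so it lies in $S$. Hence $(S^e)\mid[S^e]$ for all $e$. A three-element set satisfies the conditions of Theorem 1 exactly when it contains its median.

2. **Lcm-closed sets.** The map $u\mapsto N/u$ preserves medians and exchanges gcd with lcm. So $S$ is balanced at $y\mid N$ exactly when $S^*$ is balanced at $N/y$. By Theorem 3(ii), for lcm-closed $S$ the conditions of Theorems 1 and 2 all hold exactly when $S^*$ satisfies $\mathcal C$.

3. **Paths.** Let $S=\{x_0,\dots,x_r\}$, where each step multiplies or divides by a prime and no prime is used in both directions. For every $y$, a given pair lies in $I_{x_i}$ for an interval of indices $i$. Hence
$$\mathbf 1_U=\sum_{i=0}^r\mathbf 1_{I_{x_i}}-\sum_{i=1}^r\mathbf 1_{I_{x_{i-1}}\cap I_{x_i}}.$$
Since $\langle x_{i-1},y,x_i\rangle\in\{x_{i-1},x_i\}$, the set is balanced at every $y$. For instance, $\{2,6,3,15\}$ satisfies the conditions of Theorem 2, although it is neither gcd-closed nor lcm-closed.

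4. **The two criteria differ.** The set $\{2,3\}$ is balanced at $2$ and $3$, but not at $1$.

**Proof of Proposition 4.** Let $H=\{2,9,103,18,206,927\}$, with the following weights.

| $h$ | 2 | 9 | 103 | 18 | 206 | 927 |
|---|---|---|---|---|---|---|
| $\alpha_h$ | −927 | −1648 | −1836 | 1751 | 1845 | 1852 |

Also put $\eta_5=49$ and $\eta_{49}=60$. Direct calculation gives
$$\sum_{h\in H}\alpha_h\,(h',h)=1853\,h'\quad(h'\in H),\qquad\sum_h\alpha_h=1037,$$
$$\sum_{k\in\{5,49\}}\eta_k\,(k',k)=61\,k'\quad(k'\in\{5,49\}),\qquad\sum_k\eta_k=109.$$
The construction rests on the coincidence
$$P:=1853\cdot61=1037\cdot109=17\cdot61\cdot109.$$
Let $Y=5H\cup49H$, and put $\lambda_{hk}=\alpha_h\eta_k$. Multiplying the identities above gives
$$\sum_{z\in Y}\lambda_z\,(x,z)=Px\qquad(x\in Y\cup\{1\}).\tag{12}$$

Now take
$$S=Y\cup PY\cup\{P\}.$$
This set has $25$ elements, and $N=2\cdot9\cdot103\cdot5\cdot49\cdot P$, with pairwise coprime factors.

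If $y\in Y\cup PY$, then $N/y$ lies in $S$ and is coprime to $y$. Hence $[s,y]=y\,(s,N/y)$ for all $s\in S$. For the remaining column $y=P$, (12) gives
$$[s,P]=\sum_{z\in Y}\lambda_z\,(s,z)\qquad(s\in S).$$
Thus $(S)\mid[S]$.

On the other hand, for $y=P$ and $e=1$ the solution of (4) has
$$m_{10}=\lambda_{10}/P=-45423/113033\notin\mathbb Z.$$
By Lemma 5, $S$ is not balanced at $P$. By Theorem 1, $(S^e)\mid[S^e]$ for only finitely many $e$. ∎
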